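\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\textbf{opt}}
\newcommand{\topt}{\textbf{topt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{An efficient approximation scheme for assortment planning\\ in two-sided sequential matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In the two-sided sequential assortment problem of Ashlagi, Krishnaswamy, Makhijani, Saban and Shiragur, a platform shows each customer a menu of suppliers. Every customer requests at most one supplier, and every supplier then accepts at most one request. The goal is to maximize the expected number of matches. Those authors gave a constant-factor approximation, and the best ratio known so far is $1-1/e$, due to Torrico, Carvalho and Lodi. We give a deterministic $(1-\varepsilon)$-approximation for every $\varepsilon>0$, with running time $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial in the input size. The result extends to any fixed number of customer types and to general concave supplier payoffs. We also show that there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$, and that the problem is APX-hard when every customer has her own preferences. Our algorithm arranges the customers into a bounded number of groups, divides the attention of each group among the suppliers by dynamic programming, and recovers individual menus by edge coloring.

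\section{Introduction}

A marketplace for lodging, freelance work or dating influences who matches with whom mainly through the lists it displays. A long list makes a customer more likely to send a request. But lists that overlap send several customers to a supplier who can serve only one of them. \citet{ashlagi} captured this tension in a two-stage model with multinomial logit (MNL) choices. They showed that finding the best menus is strongly NP-hard, gave a constant-factor approximation, and asked for better bounds on what can be achieved.

This paper shows that every ratio below one can be achieved in polynomial time. We give an efficient polynomial-time approximation scheme (EPTAS), meaning that the degree of the polynomial does not depend on the accuracy. No assumption is made on the scores, the outside options or the size of the market. The scheme also handles a fixed number of customer types that disagree about the suppliers and that the suppliers may value differently. Two hardness results show that neither the exponential dependence on the accuracy nor the bound on the number of types can be removed, under standard complexity assumptions.

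The difficulty is that a supplier's chance of matching is not determined by her expected number of requests. A supplier who accepts anyone is matched for sure by one certain request, but only with probability about $1-1/e$ by many unlikely requests with the same total mean. A near-optimal algorithm must therefore keep track of individual large choice probabilities.

We do so with \emph{templates}. A template divides the customers into a bounded number of groups. Each customer in a group has the same list of \emph{slots}, which hold individual large probabilities, and the same \emph{shared budget}, which holds the remaining ones. We prove that one template from a short list is nearly optimal. For a fixed template, the suppliers compete for a bounded number of resources. We solve this knapsack problem while overusing each resource slightly, and we remove the excess at a small cost.

Section~\ref{sec:model} defines the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:upper} shows that templates nearly upper bound the optimum, and Section~\ref{sec:round} turns a template into menus. Section~\ref{sec:conclusion} lists open questions. The proofs of the lemmas and of the hardness results are in the appendix.

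\subsection{Related literature}

The closest work is that of \citet{ashlagi} and \citet{torrico}. The latter estimate the constant of the former at about $10^{-5}$ and improve it to $1-1/e$ with a randomized continuous greedy algorithm. Their result covers much more general choice models, for which they show that $1-1/e$ is optimal. They also obtain the ratio $1-\varepsilon$ for MNL suppliers in the special case where each supplier accepts a lone request with at most $\varepsilon$ times the probability that she accepts someone when all customers request her. To our knowledge, $1-1/e$ was the best ratio known for unrestricted instances of the model of Ashlagi et al.

A second line of work changes the model. It covers online arrivals \citep{aouad}, adaptive policies \citep{housni24}, and pair-dependent revenues, for which the ratio $1/2$ is known \citep{nissim,housni26}. We do not improve the guarantees for those problems.

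Several of our tools are borrowed. The linear description of MNL choice probabilities is due to \citet{gallego} and \citet{topaloglu}, and was used for two-sided markets by \citet{torrico} and \citet{nissim}. The last step of our rounding is the revenue-ordering argument of \citet{talluri}. The argument for discarding surplus customers is from \citet{ashlagi}. Separating large items from small ones and using few configurations are standard in scheduling and packing \citep{hochbaum,eisenbrand,jansen}. Poisson approximation plays a similar role in \citet{liyuan} and \citet{daskalakis}, and geometric rounding in a dynamic program over a shallow tree follows \citet{lampis}. Our reductions sharpen the $3$-partition reduction of \citet{ashlagi} and use a gadget of \citet{lenstra}. The main new step is the reduction of the menu problem to templates and back (Theorems~\ref{thm:upper} and~\ref{thm:round}).

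\section{Model}\label{sec:model}

\paragraph{Problem setup.}
There are $m$ customers and $n$ suppliers. Supplier $j$ has a score $v_j>0$ and an outside option $q_j\ge0$, both rational. The platform gives each customer $i$ a menu $\mathrm{M}_i\subseteq\{1,\dots,n\}$. Independently of the others, customer $i$ requests $j\in\mathrm{M}_i$ with probability
\[
\frac{v_j}{1+\sum_{j'\in\mathrm{M}_i}v_{j'}},
\]
and otherwise makes no request. A supplier $j$ with $x\ge1$ requests is matched with probability $f_j(x)=x/(x+q_j)$, and $f_j(0)=0$.

\begin{definition}[\citealp{ashlagi}]\label{def:basic}
The \emph{two-sided sequential assortment problem} asks for a menu profile that maximizes $\sum_j\E[f_j(\X_j)]$, where $\X_j$ is the number of requests that $j$ receives.
\end{definition}

\paragraph{Customer types and general payoffs.}
We work throughout with the following extension.

\begin{definition}\label{def:typed}
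In the \emph{typed problem} there are $R$ customer types, with $m_r\ge1$ customers of type $r$. These customers choose as above, using scores $v_{rj}\ge0$. Supplier $j$ has a payoff function $f_j:\Z_{\ge0}^R\to\R_{\ge0}$ that is nondecreasing and concave in each coordinate separately. The goal is to maximize $\sum_j\E[f_j(\X_j)]$, where $\X_j=(\X_{j1},\dots,\X_{jR})$ counts the requests to $j$ by type.
\end{definition}

Definition~\ref{def:basic} is the case $R=1$ with $f_j(x)=x/(x+q_j)$. Other examples are supplier-specific rewards, capacities larger than one, and MNL suppliers who give score $w_{jr}$ to type $r$, for whom $f_j(x)=\sum_rw_{jr}x_r/(q_j+\sum_rw_{jr}x_r)$.

Each $f_j$ is given as a table of rationals on $\prod_r\{0,\dots,m_r\}$. Outside this box we evaluate it by capping each $x_r$ at $m_r$, which preserves monotonicity and concavity. We write $|I|$ for the bit length of the instance, tables included. For fixed $R$ and the MNL payoffs above, $|I|$ is polynomial in $m$, $n$ and the bit length of the parameters. The optimal value is denoted by $\opt$.

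\section{Overview of results}\label{sec:results}

We begin with the limits on what an algorithm can do.

\begin{proposition}\label{prop:hard}
The following hold even if $q_j=0$ for all $j$.
\begin{enumerate}
\item[(a)] The two-sided sequential assortment problem has no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, it has no $(1-\varepsilon)$-approximation running in time $2^{(1/\varepsilon)^{o(1)}}|I|^{O(1)}$.
\item[(b)] If every customer has her own scores, so that the input is an $m\times n$ score matrix, then it is NP-hard to approximate the problem within $1-\varepsilon_0$, for an absolute constant $\varepsilon_0>0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:hard}. Our main result matches part (a) up to the power of $1/\varepsilon$ in the exponent.

\begin{theorem}[Main result]\label{thm:main}
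For every $\varepsilon\in(0,1)$, a deterministic algorithm computes a menu profile for the two-sided sequential assortment problem with at least $(1-\varepsilon)\,\opt$ expected matches, in time $2^{O(\varepsilon^{-13}\log(2/\varepsilon))}\,|I|^{O(1)}$.
\end{theorem}

\begin{theorem}[Customer types]\label{thm:typed}
For every $\varepsilon\in(0,1)$, a deterministic algorithm computes a menu profile for the typed problem with value at least $(1-\varepsilon)\,\opt$, in time $2^{(R/\varepsilon)^{O(1)}}\,|I|^{O(1)}$.
\end{theorem}

Both theorems follow from two statements about templates, which are defined in Section~\ref{sec:templates}. Fix an integer $k\ge9$, and put
\[
\delta=1/k,\qquad\gamma=1/k^2 .
\]
Each template $\tau$ comes with a knapsack problem whose optimal value is $\topt(\tau)$.

\begin{theorem}[Upper bound]\label{thm:upper}
There are $2^{O(Rk^{13})}$ templates, and at least one of them satisfies $\topt(\tau)\ge(1-6\delta)^R\,\opt$.
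\end{theorem}

\begin{theorem}[Menu construction]\label{thm:round}
Given a template $\tau$, one can compute a menu profile with value at least $(1+\delta)^{-2R}\,\topt(\tau)$ in time $(Rk)^{O(Rk^{13})}\,|I|^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:typed}]
Take $k=\lceil8R/\varepsilon\rceil$. Enumerate the templates, apply Theorem~\ref{thm:round} to each, and return the best profile. Its value is at least $(1-6\delta)^R(1+\delta)^{-2R}\,\opt\ge(1-8R\delta)\,\opt\ge(1-\varepsilon)\,\opt$. The total time is $(Rk)^{O(Rk^{13})}|I|^{O(1)}$.
\end{proof}

Ashlagi et al.\ also asked about customers who carry public scores.

\begin{corollary}
Modify Definition~\ref{def:basic} so that customer $i$ has a score $w_i\in[1,w_{\max}]$, and a supplier $j$ whose requests have total score $w>0$ is matched with probability $w/(w+q_j)$. For fixed $\varepsilon$, a $(1-\varepsilon)$-approximation can be computed in polynomial time if $w_{\max}$ is constant, and in quasi-polynomial time if $w_{\max}$ is polynomially bounded.
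\end{corollary}

\begin{proof}
Round each $w_i$ down to a power of $1+\varepsilon/2$. This lowers the value of any profile by a factor of at most $1+\varepsilon/2$. It leaves $R=O(1+\varepsilon^{-1}\log w_{\max})$ types, with tables of at most $(m+1)^R$ entries. Apply Theorem~\ref{thm:typed} with accuracy $\varepsilon/2$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We first replace menus by vectors of choice probabilities and discretize an optimal solution. We then define templates and fit that solution into one of them.

\subsection{Preliminaries}

A \emph{row} of type $r$ is a vector $p\in\R_{\ge0}^n$ for which there is a number $u\ge0$, called a \emph{level}, with
\begin{equation}\label{eq:row}
p_j\le v_{rj}\,u\quad\text{for all }j,\qquad u+\sum_jp_j\le1 .
\end{equation}
A \emph{plan} $p=(p_{ij})$ is a finite list of rows, each with a type. The number of rows of type $r$ may differ from $m_r$. A \emph{Bernoulli sum} is a sum of independent Bernoulli variables. The value of a plan is
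\[
F(p)=\sum_j\E[f_j(\X_j)],
\]
where $\X_{j1},\dots,\X_{jR}$ are independent and $\X_{jr}$ is the Bernoulli sum whose parameters are the entries $p_{ij}$ in the rows of type $r$.

The choice probabilities of a menu $\mathrm{M}$ form a row with level $1/(1+\sum_{j\in\mathrm{M}}v_{rj})$. A menu profile is thus a plan, and $F$ is its objective value. We use three properties of $F$.
\begin{itemize}
\item It is nondecreasing, and affine in each row when the other rows are fixed.
\item It can be computed exactly in polynomial time, by finding the law of each $\X_{jr}$ through convolution and summing over the table of $f_j$.
\item When the laws of the other coordinates are fixed, $\E[f_j(\X_j)]=\E[h(\X_{jr})]$ for a nonnegative, nondecreasing, concave function $h$. Hence Fact~\ref{fact:bern} of Appendix~\ref{app:tools} can be applied to one type at a time.
\end{itemize}

\begin{lemma}[Discretization]\label{lem:disc}
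There is a plan $p$ with $m_r$ rows of each type $r$ and $F(p)\ge(1-5\delta)^R\,\opt$ that has the following properties.
\begin{enumerate}
\item Each row $i$ has a level $u_i\in\gamma\Z$ with $u_i+\sum_jp_{ij}\le1-4\delta+2\gamma$.
\item If row $i$ has type $r$ and $v_{rj}>\delta$, then $p_{ij}\in\gamma\Z$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:upper}.

\subsection{Templates}\label{sec:templates}

Let $b_r=1$ if $m_r<k^{11}$, and $b_r=\lfloor m_r/k^7\rfloor$ otherwise.

\begin{definition}
A \emph{template} is a list of groups. Group $g$ has a type $r(g)$, a size $N_g$, a level $u_g\ge0$, a shared budget $s_g>0$, and a possibly empty list of slots $\sigma$ with sizes $a_{g\sigma}>0$. We require:
\begin{enumerate}
\item[(T1)] The numbers $u_g$, $s_g$ and $a_{g\sigma}$ are multiples of $\gamma$, and $u_g+s_g+\sum_\sigma a_{g\sigma}\le1-\delta$.
\item[(T2)] There are at most $k^{11}$ groups of each type $r$. Their sizes are positive multiples of $b_r$ and sum to at most $(1+\delta)m_r$.
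\end{enumerate}
\end{definition}

A supplier can draw on a group in one of two ways. She can receive a common probability $z_g$ from all $N_g$ members. Alternatively, for each slot $\sigma$, she can receive probability $a_{g\sigma}$ from $d_{g\sigma}$ members. To make this precise, let
\[
\Gamma=\{(\delta/n)(1+\delta)^t:t\in\Z_{\ge0}\}\cap[0,1].
\]
An \emph{option} for supplier $j$ consists of numbers $z_g$ and integers $d_{g\sigma}\ge0$ such that, for every group $g$:
\begin{enumerate}
\item[(O1)] $z_g=\min\{y,\,v_{r(g)j}u_g\}$ for some $y\in\Gamma\cup\{0\}$;
\item[(O2)] $\sum_\sigma d_{g\sigma}\le\min\{N_g,k^4\}$, and $d_{g\sigma}=0$ whenever $a_{g\sigma}>v_{r(g)j}u_g$;
\item[(O3)] $z_g=0$, or $d_{g\sigma}=0$ for all $\sigma$.
\end{enumerate}
We write $(z_{jg},d_{jg\sigma})$ for the option chosen by $j$. Its value is $\E[f_j(\Y_j)]$, where
\begin{equation}\label{eq:Y}
\Y_{jr}=\sum_{g:\,r(g)=r}\Big(\Bin(N_g,z_{jg})+\sum_\sigma\Bin(d_{jg\sigma},a_{g\sigma})\Big)
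\end{equation}
and the binomial variables are independent. The knapsack problem of template $\tau$ chooses one option per supplier:
\begin{equation}\label{eq:topt}
\begin{split}
\topt(\tau)=\max\quad&\sum_j\E[f_j(\Y_j)]\\
\text{s.t.}\quad&\sum_jz_{jg}\le s_g\ \text{ for all }g,\qquad\sum_jd_{jg\sigma}\le N_g\ \text{ for all }g,\sigma.
\end{split}
\end{equation}
The all-zero options are feasible. By (T1) a group has fewer than $k^2$ slots, so \eqref{eq:topt} has at most $Rk^{13}$ constraints.

\subsection{A near-optimal template}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A group of a given type has at most $2k^{11}$ possible sizes, $k^4$ possible pairs $(u_g,s_g)$, and $2^{k^2}$ possible lists of slots. There are at most $Rk^{11}$ groups, which gives the bound on the number of templates.

Let $p$ and $(u_i)$ be as in Lemma~\ref{lem:disc}. For each type $r$ we construct groups satisfying (T2), and integers $d_{jg\sigma}$ satisfying (O2) and the slot constraints of \eqref{eq:topt}. We also construct provisional numbers $\tilde z_{jg}\ge0$ and $\tilde s_g\in\gamma\Z$ that satisfy (O3) and
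\begin{equation}\label{eq:prov}
\tilde z_{jg}\le v_{rj}u_g,\qquad\sum_j\tilde z_{jg}\le\tilde s_g,\qquad u_g+\tilde s_g+\sum_\sigma a_{g\sigma}\le1-3\delta .
\end{equation}
Let $\tilde\Y_{jr}$ be given by \eqref{eq:Y} with $\tilde z$ in place of $z$.

\medskip\noindent\textbf{Case 1: $m_r<k^{11}$.}
Make each row $i$ of type $r$ a group of size one, with level $u_i$ and no slots. Put $\tilde z_{jg}=p_{ij}$, and let $\tilde s_g$ be $\sum_jp_{ij}$ rounded up to a multiple of $\gamma$. Then \eqref{eq:prov} holds because $1-4\delta+3\gamma\le1-3\delta$. Moreover, $\tilde\Y_{jr}$ has the same law as $\X_{jr}$.

\medskip\noindent\textbf{Case 2: $m_r\ge k^{11}$.}
Here $b_r\ge k^4$. We consider only rows of type $r$. Call supplier $j$ \emph{light} if $v_{rj}>\delta$ and $\sum_ip_{ij}\le k^2$. The entries of a light supplier are multiples of $\gamma$, so at most $k^4$ of them are nonzero.

\emph{Groups.} The \emph{pattern} of row $i$ is the vector $\pi^i\in\Z^{k^2-1}$ in which $\pi^i_t$ counts the light suppliers $j$ with $p_{ij}=t\gamma$. Let $s_i$ be the sum of $p_{ij}$ over the suppliers that are not light, rounded up to a multiple of $\gamma$. Partition the rows into at most $k^4$ classes according to the pair $(u_i,s_i)$.

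Fix a class $C$. By Carath\'eodory's theorem, its average pattern can be written as
\[
\frac1{|C|}\sum_{i\in C}\pi^i=\sum_\ell\theta_\ell\,\pi^{i_\ell},
\]
where there are at most $k^2$ rows $i_\ell\in C$ and the weights $\theta_\ell$ are positive and sum to one. Create one group $g$ for each $\ell$. It has $u_g=u_{i_\ell}$ and $\tilde s_g=s_{i_\ell}$, and it has $\pi^{i_\ell}_t$ slots of size $t\gamma$ for each $t$. Its size $N_g$ is $\theta_\ell|C|$ rounded up to a multiple of $b_r$, so $N_g\ge k^4$.

Over all classes there are at most $k^6$ groups, of total size at most $m_r+k^6b_r\le(1+\delta)m_r$. This gives (T2). The last inequality in \eqref{eq:prov} follows from Lemma~\ref{lem:disc} applied to row $i_\ell$, as in Case~1.

\emph{Light suppliers.} In the rows of $C$, the number of entries that belong to light suppliers and equal $t\gamma$ is $\sum_\ell\theta_\ell|C|\pi^{i_\ell}_t$. Give each slot of a group $g$ the capacity $N_g$. The slots of size $t\gamma$ in the groups of $C$ then have total capacity at least this number. So we can assign every such entry to a slot of its own size, in a group of its own class, within the capacities.

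Let $d_{jg\sigma}$ count the entries of $j$ assigned to slot $\sigma$ of $g$, and put $\tilde z_{jg}=0$. An entry $p_{ij}$ assigned to that slot satisfies $a_{g\sigma}=p_{ij}\le v_{rj}u_i=v_{rj}u_g$. Also $\sum_\sigma d_{jg\sigma}\le k^4\le N_g$. Thus (O2) holds, and $\tilde\Y_{jr}$ has the same law as $\X_{jr}$.

\emph{Other suppliers.} Let $N_C\ge|C|$ be the total size of the groups of $C$. For each such group $g$ and each $j$ that is not light, put $d_{jg\sigma}=0$ and
\[
\tilde z_{jg}=\frac1{N_C}\sum_{i\in C}p_{ij}.
\]
All rows of $C$ have level $u_g$ and $s_i=\tilde s_g$, so the first two inequalities in \eqref{eq:prov} hold. The variable $\tilde\Y_{jr}$ is a Bernoulli sum with the same mean as $\X_{jr}$. Since $j$ is not light, either $v_{rj}\le\delta$, in which case all parameters of $\X_{jr}$ are at most $\delta$, or $\E[\X_{jr}]>\delta^{-2}$. By Fact~\ref{fact:bern}(ii), replacing $\X_{jr}$ by $\tilde\Y_{jr}$ retains at least a $1-\delta$ fraction of the expected payoff of $j$.

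\medskip
Making these replacements one type at a time gives
\[
\sum_j\E[f_j(\tilde\Y_j)]\ge(1-\delta)^RF(p)\ge(1-6\delta)^R\,\opt .
\]
It remains to enforce (O1). If $\tilde z_{jg}=0$, put $z_{jg}=0$. Otherwise let $y$ be the least element of $\Gamma$ with $y\ge\tilde z_{jg}$, which exists because $\tilde z_{jg}\le1-3\delta$, and put $z_{jg}=\min\{y,v_{r(g)j}u_g\}$. Then
\[
\tilde z_{jg}\le z_{jg}\le(1+\delta)\tilde z_{jg}+\delta/n .
\]
So the value does not decrease, and $\sum_jz_{jg}\le\tilde s_g+2\delta$. With $s_g=\tilde s_g+2\delta$, condition (T1) follows from \eqref{eq:prov}, and the options are feasible for \eqref{eq:topt}.
\end{proof}

\section{Proof of the menu construction guarantee}\label{sec:round}

The construction has three steps. We solve \eqref{eq:topt} with slightly enlarged budgets, convert the solution into a plan with slightly too many rows, and convert the plan into menus. The three lemmas below are proved in Appendix~\ref{app:round}. The symbol $\log$ denotes the logarithm to base two.

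\begin{lemma}[Knapsack with enlarged budgets]\label{lem:knap}
Suppose each of $n$ agents has at most $L$ options. Each option has a value and a cost vector in $\R_{\ge0}^Q$, all rational. Suppose some choice of one option per agent has total value $V$ and total cost at most $1$ in every coordinate. Then we can find a choice with total value at least $V$ and total cost at most $1+\delta$ in every coordinate. The time is polynomial in $L$, $(k\log2n)^Q$ and the bit length of the data.
\end{lemma}

The chosen options say how many members of a group serve each supplier, but not which ones. No customer may use two slots on the same supplier. An edge coloring achieves this at no loss.

\begin{lemma}[From options to a plan]\label{lem:color}
Suppose the suppliers' options satisfy the constraints of \eqref{eq:topt} with the right-hand sides multiplied by $1+\delta$. Then in polynomial time we can construct a plan $p$ with at most $(1+\delta)^2m_r$ rows of each type $r$ and $F(p)=\sum_j\E[f_j(\Y_j)]$.
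\end{lemma}

\begin{lemma}[From a plan to menus]\label{lem:menus}
Let $\beta\ge1$, and let $p$ be a rational plan with at most $\beta m_r$ rows of each type $r$. Then in polynomial time we can construct a menu profile with value at least $\beta^{-R}F(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $Q=Rk^{13}$. Since $|\Gamma|=O(k\log(nk))$, conditions (O1) and (O2) leave each supplier at most $(k\log2n)^{O(Q)}$ options. We list them and compute their values exactly by convolution.

Divide each constraint of \eqref{eq:topt} by its right-hand side and apply Lemma~\ref{lem:knap}. This gives options of total value at least $\topt(\tau)$ that satisfy the hypothesis of Lemma~\ref{lem:color}. Apply that lemma, and then Lemma~\ref{lem:menus} with $\beta=(1+\delta)^2$. The resulting profile has value at least $(1+\delta)^{-2R}\,\topt(\tau)$.

All numbers that arise have bit length polynomial in $|I|$ and $k$, so the running time is $(k\log2n)^{O(Q)}|I|^{O(1)}$. For every integer $t\ge1$, the inequality $x^t\le t!\,e^x$ gives $(\log2n)^t\le t!\,(2n)^2$. The running time is therefore $(kQ)^{O(Q)}|I|^{O(1)}$, as claimed.
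\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

The two-sided sequential assortment problem admits an EPTAS and, unless $\mathrm{P}=\mathrm{NP}$, no fully polynomial scheme. The same holds for any fixed number of customer types.

Our scheme is not practical, and we have not tried to optimize the exponent $13$. The first open question is whether a simple and fast algorithm can beat $1-1/e$. The second concerns MNL customers with individual scores, where the best possible ratio lies between the $1-1/e$ of \citet{torrico} and the $1-\varepsilon_0$ of Proposition~\ref{prop:hard}. The third is whether there is a polynomial-time scheme when customers agree on the suppliers but carry public scores of unbounded range.

\begin{thebibliography}{99}\small

\bibitem[Aouad and Saban(2023)]{aouad}
A.~Aouad and D.~Saban. Online assortment optimization for two-sided matching platforms. \emph{Management Science} 69, 2023.

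\bibitem[Ashlagi et~al.(2022)]{ashlagi}
I.~Ashlagi, A.~K. Krishnaswamy, R.~Makhijani, D.~Saban and K.~Shiragur. Assortment planning for two-sided sequential matching markets. \emph{Operations Research} 70, 2022. arXiv:1907.04485.

\bibitem[Daskalakis and Papadimitriou(2015)]{daskalakis}
C.~Daskalakis and C.~H. Papadimitriou. Approximate Nash equilibria in anonymous games. \emph{Journal of Economic Theory} 156, 2015.

\bibitem[Eisenbrand and Shmonin(2006)]{eisenbrand}
F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Operations Research Letters} 34, 2006.

\bibitem[El~Housni and Hennebelle(2026)]{housni26}
O.~El~Housni and U.~Hennebelle. A unified framework for assortment optimization and matching under MNL choice. arXiv:2610.35389, 2026.

\bibitem[El~Housni et~al.(2024)]{housni24}
O.~El~Housni, U.~Hennebelle and A.~Torrico. Two-sided assortment optimization: Adaptivity gaps and approximation algorithms. arXiv:2403.08929, 2024.

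\bibitem[Gallego et~al.(2015)]{gallego}
G.~Gallego, R.~Ratliff and S.~Shebalov. A general attraction model and sales-based linear program for network revenue management under customer choice. \emph{Operations Research} 63, 2015.

\bibitem[Garey and Johnson(1979)]{garey}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[Hochbaum and Shmoys(1987)]{hochbaum}
D.~S. Hochbaum and D.~B. Shmoys. Using dual approximation algorithms for scheduling problems: Theoretical and practical results. \emph{Journal of the ACM} 34, 1987.

\bibitem[Jansen(2010)]{jansen}
K.~Jansen. An EPTAS for scheduling jobs on uniform processors: Using an MILP relaxation with a constant number of integral variables. \emph{SIAM Journal on Discrete Mathematics} 24, 2010.

\bibitem[Lampis(2014)]{lampis}
M.~Lampis. Parameterized approximation schemes using graph widths. \emph{ICALP}, 2014.

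\bibitem[Lenstra et~al.(1990)]{lenstra}
J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46, 1990.

\bibitem[Li and Yuan(2013)]{liyuan}
J.~Li and W.~Yuan. Stochastic combinatorial optimization via Poisson approximation. \emph{STOC}, 2013.

\bibitem[Nissim et~al.(2024)]{nissim}
D.~Nissim, D.~Segev and A.~Torrico. Revenue maximization in choice-based matching markets. arXiv:2411.15727, 2024 (revised version).

\bibitem[Petrank(1994)]{petrank}
E.~Petrank. The hardness of approximation: Gap location. \emph{Computational Complexity} 4, 1994.

\bibitem[Talluri and van Ryzin(2004)]{talluri}
K.~Talluri and G.~van Ryzin. Revenue management under a general discrete choice model of consumer behavior. \emph{Management Science} 50, 2004.

\bibitem[Topaloglu(2013)]{topaloglu}
H.~Topaloglu. Joint stocking and product offer decisions under the multinomial logit model. \emph{Production and Operations Management} 22, 2013.

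\bibitem[Torrico et~al.(2020)]{torrico}
A.~Torrico, M.~Carvalho and A.~Lodi. Multi-agent assortment optimization in sequential matching markets. arXiv:2006.04313, 2020 (revised version).

\end{thebibliography}

\appendix

\section{Tools for the proofs}\label{app:tools}

\begin{fact}\label{fact:bern}
Let $h:\Z_{\ge0}\to\R_{\ge0}$ be nondecreasing and concave. Let $\X$ be a Bernoulli sum with parameters $p_i$ and mean $\lambda$.
\begin{enumerate}
\item[(i)] If $\theta\in[0,1]$ and $\X'$ is a Bernoulli sum with parameters $p_i'\ge\theta p_i$, then $\E[h(\X')]\ge\theta\,\E[h(\X)]$.
\item[(ii)] Suppose that $\max_ip_i\le\delta$ or that $\lambda\ge\delta^{-2}$. Then every Bernoulli sum $\X'$ with mean $\lambda$ satisfies $\E[h(\X')]\ge(1-\delta)\,\E[h(\X)]$.
\end{enumerate}
\end{fact}

\begin{proof}
Extend $h$ to $\R_{\ge0}$ by linear interpolation. Since $h$ is concave and $h(0)\ge0$,
\begin{equation}\label{eq:chord}
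h(y)\ge\min\{1,y/x\}\,h(x)\qquad\text{for all }x>0,\ y\ge0 .
\end{equation}

(i) By monotonicity we may assume $p_i'=\theta p_i$. Obtain $\X'$ by keeping each success of $\X$ independently with probability $\theta$. Then $\X'\le\X$ and $\E[\X'\mid\X]=\theta\X$, so \eqref{eq:chord} gives $\E[h(\X')\mid\X]\ge\theta h(\X)$.

(ii) Let $\mathbf{Z}$ be Poisson with mean $\lambda$. A concave function $\phi$ on $\Z_{\ge0}$ satisfies $\phi(x)\le\phi(0)+x(\phi(1)-\phi(0))$ at every integer $x\ge0$. Hence replacing a Bernoulli variable by a Poisson variable of the same mean does not increase the expectation of $\phi$. Doing this to the summands of $\X'$ one at a time gives $\E[h(\X')]\ge\E[h(\mathbf{Z})]$.

If $\max_ip_i\le\delta$, write $\mathbf{Z}=\sum_i\mathbf{Z}_i$ with independent Poisson variables $\mathbf{Z}_i$ of means $p_i$. Then $\mathbf{Z}\ge\sum_i\min\{\mathbf{Z}_i,1\}$. The right side is a Bernoulli sum with parameters $1-e^{-p_i}\ge(1-\delta)p_i$, so (i) applies.

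If $\lambda\ge\delta^{-2}$, then \eqref{eq:chord}, the bound $\E|\mathbf{Z}-\lambda|\le\sqrt\lambda$, and Jensen's inequality give
\[
\E[h(\mathbf{Z})]\ge\Big(1-\frac{\E|\mathbf{Z}-\lambda|}{\lambda}\Big)h(\lambda)\ge(1-\delta)\,h(\lambda)\ge(1-\delta)\,\E[h(\X)].\qedhere
\]
\end{proof}

\begin{fact}[K\H{o}nig's edge-coloring theorem]\label{fact:konig}
The edges of a bipartite multigraph with maximum degree at most $N$ can be colored with $N$ colors so that edges sharing an endpoint get different colors. Such a coloring can be found in polynomial time.
\end{fact}

\begin{fact}[\citealp{garey}]\label{fact:3p}
Given positive integers $a_1,\dots,a_{3m}$ with sum $mB$ and $B/4<a_j<B/2$, it is NP-hard to decide whether they can be split into $m$ sets of sum $B$. This holds even if the numbers are written in unary.
\end{fact}

\begin{fact}[\citealp{petrank}]\label{fact:3dm}
There are constants $\Delta$ and $\varepsilon_1>0$ with the following property. Consider disjoint sets $E_1,E_2,E_3$ of size $t$ and a family of triples in $E_1\times E_2\times E_3$, with each element in at most $\Delta$ triples. It is NP-hard to distinguish families that contain $t$ disjoint triples from families that contain at most $(1-\varepsilon_1)t$ disjoint triples.
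\end{fact}

\section{Proofs omitted in Section~\ref{sec:results}}\label{app:hard}

Both parts of Proposition~\ref{prop:hard} use the following construction. All $q_j$ are zero. Supplier $j$ has a positive integer weight $a_j$, and $\sum_ja_j=mB$ for an integer $B$. Customer $i$ has a set $\mathcal{N}_i$ of acceptable suppliers, of total weight at most $W$, where $W\ge B$. Each supplier is acceptable to at most $\Delta$ customers. Put
\[
T=8\Delta W^3,\qquad V^*=m-\frac{m}{1+TB}.
\]
Customer $i$ gives score $Ta_j$ to each $j\in\mathcal{N}_i$ and score zero to the other suppliers. We may assume that $\mathrm{M}_i\subseteq\mathcal{N}_i$.

\begin{lemma}\label{lem:gap}
Fix a menu profile, and let $A_i$ be the total weight of $\mathrm{M}_i$. Let $S$ be the number of suppliers in two or more menus, and let $U$ be the number of customers with $A_i\ne B$. The expected number of matches is at most $V^*-(S+U)/T^2$, and it equals $V^*$ if $S=U=0$.
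\end{lemma}

\begin{proof}
The expected number of matches is $\sum_j\Prob(\X_j\ge1)$, which is $V^*$ if $S=U=0$. A customer requests each supplier on her menu with probability at least $T/(1+TW)\ge1/(2W)$. Therefore
\begin{equation}\label{eq:gap}
\sum_j\Prob(\X_j\ge1)\le\sum_j\big(\E[\X_j]-\Prob(\X_j\ge2)\big)\le m-\sum_i\frac1{1+TA_i}-\frac S{4W^2}.
\end{equation}
We use the identity
\[
\frac1{1+TA_i}=\frac1{1+TB}-\frac{T(A_i-B)}{(1+TB)^2}+\frac{T^2(A_i-B)^2}{(1+TB)^2(1+TA_i)} .
\]
Only suppliers in several menus are counted more than once in $\sum_iA_i$, so $\sum_i(A_i-B)\le S\Delta W$. The linear terms thus sum to at least $-S\Delta W/T=-S/(8W^2)$. The last term is nonnegative, and if $A_i\ne B$ it is at least $T^2/(2TW)^3\ge1/T^2$. Substituting into \eqref{eq:gap} gives the upper bound $V^*-S/(8W^2)-U/T^2$, and $8W^2\le T^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
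(a) Take an instance from Fact~\ref{fact:3p}. Make every supplier acceptable to every customer, with $W=mB$ and $\Delta=m$. This is an instance of Definition~\ref{def:basic} with $v_j=Ta_j$.

If the partition exists, then $\opt=V^*$. Otherwise every profile has $S+U\ge1$, so $\opt\le V^*-1/T^2$. Since $V^*\le m$, evaluating a $(1-\varepsilon)$-approximate profile with $\varepsilon=1/(2mT^2)$ distinguishes the two cases. Here $1/\varepsilon$ is polynomial in the unary input length, which rules out a fully polynomial scheme. A scheme with time $2^{(1/\varepsilon)^{o(1)}}|I|^{O(1)}$, composed with a polynomial reduction from 3SAT, would decide formulas of length $N$ in time $2^{N^{o(1)}}$. This contradicts the Exponential Time Hypothesis.

(b) Take an instance from Fact~\ref{fact:3dm}. We may assume that every element lies in some triple. The customers are the $m\le\Delta t$ triples. Each element of $E_2\cup E_3$ is a supplier of weight $1$. For each $x\in E_1$ lying in $\deg(x)$ triples, add $\deg(x)-1$ dummy suppliers of weight $2$. Customer $(x,y,z)$ accepts $y$, $z$ and the dummies of $x$. The total weight is $2t+2(m-t)=2m$, so we take $B=2$ and $W=2\Delta$. Then $T$ is a constant.

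Suppose there are $t$ disjoint triples. Offer $\{y,z\}$ to each such triple $(x,y,z)$, and offer a different dummy to each remaining customer. Then $S=U=0$ and $\opt=V^*$.

Conversely, fix any profile. Call a customer \emph{bad} if her menu has weight other than $2$ or shares a supplier with another menu. At most $U+\Delta S$ customers are bad. If $x\in E_1$ lies in no bad triple, then its $\deg(x)$ triples cannot all be offered a dummy, so one of them, $(x,y,z)$, has the menu $\{y,z\}$. Choosing one such triple for each such $x$ gives at least $t-U-\Delta S$ disjoint triples.

In the negative case of Fact~\ref{fact:3dm}, it follows that $S+U\ge\varepsilon_1t/\Delta\ge\varepsilon_1V^*/\Delta^2$. Lemma~\ref{lem:gap} then gives $\opt\le(1-\varepsilon_1/(\Delta T)^2)V^*$. Any $\varepsilon_0<\varepsilon_1/(\Delta T)^2$ will do.
\end{proof}

\section{Proofs omitted in Section~\ref{sec:upper}}\label{app:upper}

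\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Take the rows and levels of an optimal menu profile and multiply them by $1-5\delta$. Call the results $p^0_i$ and $u^0_i$. Then $p^0_{ij}\le v_{rj}u_i^0$ for rows of type $r$, and $u_i^0+\sum_jp^0_{ij}=1-5\delta$. Applying Fact~\ref{fact:bern}(i) once per type gives $F(p^0)\ge(1-5\delta)^R\,\opt$.

We now round the rows one at a time. For a row $i$ of type $r$, let $J=\{j:v_{rj}>\delta\}$, and consider the polytope
\[
\Big\{x\in\R^J:\ \lfloor p^0_{ij}/\gamma\rfloor\le x_j\le\lceil p^0_{ij}/\gamma\rceil\ \text{ for }j\in J,\quad\sum_{j\in J}x_j\le\Big\lceil\sum_{j\in J}p^0_{ij}/\gamma\Big\rceil\Big\}.
\]
It contains $(p^0_{ij}/\gamma)_{j\in J}$. Its vertices are integral, because it is an integral box cut by one integral bound on the sum of the coordinates. Since $F$ is affine in row $i$, there is a vertex $x$ such that setting $p_{ij}=\gamma x_j$ for $j\in J$, and $p_{ij}=p^0_{ij}$ otherwise, does not decrease $F$.

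The row sum grows by at most $\gamma$. For $j\in J$ we have $\gamma<v_{rj}\delta$, so
\[
p_{ij}\le p^0_{ij}+\gamma\le v_{rj}(u^0_i+\delta).
\]
Let $u_i$ be $u_i^0+\delta$ rounded up to a multiple of $\gamma$. Then $p_{ij}\le v_{rj}u_i$ for all $j$, and $u_i+\sum_jp_{ij}\le1-4\delta+2\gamma$.
\end{proof}

\section{Proofs omitted in Section~\ref{sec:round}}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:knap}]
Place the agents at the leaves of a binary tree of height $H=\lceil\log n\rceil$. Put $\eta=\delta/(4(H+1))$ and $\mu=\delta/(4n)$. For $x\ge0$, let $\langle x\rangle$ be the least number of the form $\mu(1+\eta)^t$, with $t\in\Z_{\ge0}$, that is at least $x$. Then $x\le\langle x\rangle\le(1+\eta)\max\{x,\mu\}$. We apply this operation to vectors coordinatewise.

Each choice of options for the agents below a node gets a \emph{label}. At a leaf the label is $\langle c\rangle$, where $c$ is the cost of the option. At an internal node it is $\langle\ell_1+\ell_2\rangle$, where $\ell_1$ and $\ell_2$ are the labels of the restrictions to the two children. All labels are at least $\mu$. By induction, a choice with total cost $c$, at a node of height $h$ with $n'$ leaves, has a label $\ell$ satisfying
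\[
c\le\ell\le(1+\eta)^{h+1}(c+n'\mu)
\]
in every coordinate. In particular, all restrictions of the choice in the hypothesis have labels at most $e^{\delta/4}(1+\delta/4)\le1+\delta$.

Process the tree from the leaves upward. At a leaf, consider all options. At an internal node, consider all pairs of choices stored at the children. For each label that is at most $1+\delta$ in every coordinate, store the most valuable choice considered with that label.

The label of a pair depends only on the labels of its parts. By induction, each node therefore stores a choice with the same label as the restriction of the hypothesized choice, and with at least its value. The best choice stored at the root has value at least $V$. Its cost is at most its label, which is at most $1+\delta$.

Each coordinate of a stored label takes $O(\eta^{-1}\log(2/\mu))=(k\log2n)^{O(1)}$ values, which gives the running time.
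\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Fix a group $g$ and let $N_g'=\lfloor(1+\delta)N_g\rfloor$. Form a bipartite multigraph between the suppliers and the slots of $g$, with $d_{jg\sigma}$ edges between $j$ and $\sigma$. Suppliers have degree at most $N_g\le N_g'$ by (O2). Slots have degree at most $N'_g$ by hypothesis and integrality. Use Fact~\ref{fact:konig} to color the edges with colors $1,\dots,N_g'$.

Create one row of type $r(g)$ for each color $i$, with
\[
p_{ij}=\begin{cases}
a_{g\sigma}&\text{if an edge between $j$ and $\sigma$ has color $i$},\\
z_{jg}&\text{if $z_{jg}>0$ and $i\le N_g$},\\
0&\text{otherwise}.
\end{cases}
\]
This is well defined. A supplier meets each color at most once, and by (O3) a supplier with $z_{jg}>0$ has no edges.

By (O1) and (O2), $p_{ij}\le v_{r(g)j}u_g$. Each slot meets each color at most once, so (T1) gives
\[
u_g+\sum_jp_{ij}\le u_g+(1+\delta)s_g+\sum_\sigma a_{g\sigma}\le1 .
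\]
Thus \eqref{eq:row} holds with level $u_g$.

In these rows, the nonzero entries of supplier $j$ are exactly the nonzero Bernoulli parameters that group $g$ contributes to \eqref{eq:Y}. Taking the rows of all groups together, $\X_j$ has the same law as $\Y_j$. By (T2) there are at most $(1+\delta)^2m_r$ rows of type $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menus}]
Add zero rows, if needed, so that each type $r$ has at least $m_r$ rows.

\emph{Removing surplus rows.} Suppose type $r$ has $m'>m_r$ rows, and let $p^{-i}$ be the plan without row $i$. Let $e_r$ be the $r$-th unit vector. Removing one of the $\X_{jr}$ successful requests of type $r$ lowers the payoff of $j$ by $f_j(\X_j)-f_j(\X_j-e_r)$. Hence
\[
\sum_{i\text{ of type }r}\big(F(p)-F(p^{-i})\big)=\sum_j\E\Big[\X_{jr}\big(f_j(\X_j)-f_j(\X_j-e_r)\big)\Big]\le F(p),
\]
where the bracket is read as zero if $\X_{jr}=0$. The inequality holds because $x(h(x)-h(x-1))\le h(x)-h(0)\le h(x)$ for nonnegative concave $h$.

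So some row of type $r$ can be removed while keeping a fraction $(m'-1)/m'$ of the value, and we find it by evaluating $F$. Repeating this until $m_r$ rows remain keeps a fraction $m_r/m'\ge1/\beta$. Treating all types keeps a fraction $\beta^{-R}$.

\emph{Replacing rows by menus.} Fix a row $i$ of type $r$. With the other rows fixed, $F=F_0+\sum_jc_jp_{ij}$, with coefficients that we can compute by evaluating $F$. Put
\[
\rho=\sum_jc_jp_{ij},\qquad u=1-\sum_jp_{ij},\qquad\mathrm{M}_i=\{j:c_j>\rho\}.
\]
By \eqref{eq:row}, $p_{ij}\le v_{rj}u$ for all $j$. This forces $u>0$, since $u=0$ would give $\sum_jp_{ij}=0$ and hence $u=1$. Now
\[
\rho u=\sum_j(c_j-\rho)p_{ij}\le u\sum_{j\in\mathrm{M}_i}(c_j-\rho)v_{rj}.
\]
Dividing by $u$ and rearranging gives
\[
\rho\le\frac{\sum_{j\in\mathrm{M}_i}c_jv_{rj}}{1+\sum_{j\in\mathrm{M}_i}v_{rj}} .
\]
Therefore replacing row $i$ by the choice probabilities of the menu $\mathrm{M}_i$ does not decrease $F$. Doing this for each row in turn produces the menu profile. At every stage each row is either an original row or the row of a menu, so bit lengths stay polynomial.
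\end{proof}

\end{document}
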